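\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Primitivity of prime ideals]{On the primitivity of prime ideals in $AW^*$-algebras and regular self-injective rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed prime ideal of an $AW^*$-algebra, and in particular of a von Neumann algebra, is primitive. The same argument shows that every prime ideal of a regular right self-injective ring is left and right primitive. Both statements fail if completeness is required only up to a fixed cardinal.
\end{abstract}

\maketitle

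\section{Introduction, and the Flag Criterion}

Two classical questions ask when a prime ideal is the kernel of an irreducible representation. Dixmier \cite{D1} proved that closed prime ideals of separable $C^*$-algebras are primitive, and asked whether separability is needed \cite[3.9.1]{D2}. Kaplansky \cite[p.~2]{K2} raised the corresponding question for von Neumann regular rings, where the answer is again positive under countability hypotheses \cite{FS,AB}. In general both answers are negative, by examples of Domanov \cite{Dom} and Weaver \cite{W}. Further examples appear in \cite{Kat,ABR,AT}, and Baibulov \cite{Bai} has recently shown that even the kernel of a factor representation can fail to be primitive.

Completeness can sometimes take the place of countability. Halpern \cite{H} proved that the \emph{minimal} closed prime ideals of a von Neumann algebra, its Glimm ideals, are primitive. Sait\^o extended this to $AW^*$-algebras; see \cite[Section 3]{GD} for a recent account. On the algebraic side, Goodearl \cite{G1} proved that the ideals of a prime regular right self-injective ring are well ordered, and deduced that such a ring is primitive. This covers the prime ideals of a regular right self-injective ring which are not essential as right ideals.

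These results leave out all the other primes, and we know of no earlier answer for them, even for von Neumann algebras. The difficulty is that completeness is lost in the quotient, while countability is not gained. Already for a product of matrix algebras, the nonzero ideals of a prime quotient need not have a countable coinitial subfamily (Remark \ref{nocountable}). Our main result (Theorem \ref{main}) settles both questions for all prime quotients.

\medskip

\noindent{\bf Theorem.}
\begin{enumerate}[(a)]
\item Every closed prime ideal of an $AW^*$-algebra is primitive.
\item Every prime ideal of a regular right self-injective ring is both left and right primitive.
\end{enumerate}

\medskip

The proof constructs, before any prime is chosen, one family of idempotents which becomes a chain in every prime quotient and meets all of its nonzero ideals. In Section \ref{necessity} we show that full completeness is needed. For every infinite cardinal $\kappa$ we produce a prime, non-primitive, monotone $\kappa$-complete $C^*$-algebra, and a prime, non-primitive, regular right $\kappa$-injective ring. In these examples any two projections, or principal right ideals, are even comparable. Some consequences are collected in Section \ref{consequences}.

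We first fix terminology, referring to \cite{Ber} and \cite{G2} for background. Rings are unital, and ideals are two-sided unless we say otherwise. A ring is \emph{regular} if each element $x$ satisfies $x=xyx$ for some $y$. An ideal is \emph{left primitive} if it is the annihilator of a simple left module. An ideal of a $C^*$-algebra is \emph{primitive} if it is the kernel of a nonzero irreducible representation. An \emph{$AW^*$-algebra} is a $C^*$-algebra in which the right annihilator of every subset is generated by a projection. Every von Neumann algebra is of this kind. For idempotents $e,f$ we write $e\le f$ when $ef=fe=e$.

In order to treat the two cases together, we adopt the following convention: \emph{in a $C^*$-algebra, ``idempotent'' always means ``projection''.}

\begin{defn}\label{flagdef}
A set $\mathcal F$ of idempotents in $A$ is a \emph{flag} if
\begin{enumerate}[(i)]
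\item for all $f,g\in\mathcal F$ there is a central idempotent $z$ with $zf\le zg$ and $(1-z)g\le(1-z)f$, and
\item for every idempotent $e\in A$ there is $f\in\mathcal F$ with $AfA=AeA$.
\end{enumerate}
\end{defn}

The passage from a chain of idempotents to a faithful simple module in the next proof is well known. It rests on Formanek's comaximality argument \cite{F}, and appears for descending sequences in \cite{FS} and \cite{ABR}.

\begin{prop}[Flag Criterion]\label{criterion}
Suppose that $A$ has a flag.
\begin{enumerate}[(a)]
\item If $A$ is an $AW^*$-algebra, then every closed prime ideal of $A$ is primitive.
\item If $A$ is a regular ring, then every prime ideal of $A$ is left and right primitive.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be the prime ideal in question, let $\overline A=A/P$, and let $\mathcal C$ be the set of nonzero images in $\overline A$ of members of the flag. A central idempotent of $A$ maps to $0$ or $1$ in the prime ring $\overline A$. So $\mathcal C$ is totally ordered, by Definition \ref{flagdef}(i).

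Let $J\supsetneq P$ be an ideal, closed in case (a). Then $J\setminus P$ contains an idempotent $e$. In case (b) this follows from regularity. In case (a), take a positive $x\in J\setminus P$ and $0<\varepsilon<\|x+P\|$. A maximal commutative $*$-subalgebra containing $x$ has the form $C(\Omega)$ with $\Omega$ extremally disconnected. Let $e$ be the characteristic function of the closure of $\{x>\varepsilon\}$. Then $e\in xA\subseteq J$, and $e\notin P$ because $\|x-xe\|\le\varepsilon$. In both cases Definition \ref{flagdef}(ii) now shows that $J/P$ contains a member of $\mathcal C$. In particular $\mathcal C$ is nonempty.

(a) For $c\in\mathcal C$, the states $\varphi$ of $\overline A$ with $\varphi(c)=1$ form a nonempty compact face of the state space. These faces form a chain, so their intersection is a nonempty compact face, and therefore contains a pure state. The kernel of the associated irreducible representation contains no member of $\mathcal C$. Hence it is zero.

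(b) The left ideal $N=\sum_{c\in\mathcal C}\overline A(1-c)$ is proper. Indeed, if $1=\sum_{k=1}^n a_k(1-c_k)$, then right multiplication by the least of the $c_k$ shows that this idempotent is zero. Let $N'$ be a maximal left ideal containing $N$. The annihilator of $\overline A/N'$ is an ideal contained in $N'$. If it were nonzero, then $N'$ would contain both $c$ and $1-c$ for some $c\in\mathcal C$. Thus $P$ is left primitive. The same argument works on the right.
\end{proof}

\section{Primitive quotients: products of matrix algebras}

We begin with a case in which a flag can be written down. It is a special case of Theorem \ref{main}, but it shows what the general construction has to imitate, and why a countability argument is not available.

Let $K$ be a field and $R=\prod_{n\ge1}M_n(K)$. For an integer-valued function $r$ with $0\le r(n)\le n$, let $d_r\in R$ have as its $n$th coordinate the diagonal matrix with $r(n)$ ones followed by zeros.

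\begin{prop}\label{matrices}
The idempotents $d_r$ form a flag in $R$. Consequently every prime ideal of $R$ is left and right primitive.
\end{prop}

\begin{proof}
Given $r$ and $s$, the central idempotent supported on $\{n: r(n)\le s(n)\}$ compares $d_r$ and $d_s$ as required. If $x=(x_n)\in R$ and $r(n)=\rank x_n$, then $x=ad_rb$ for some units $a,b$. Hence $RxR=Rd_rR$.
\end{proof}

\begin{rem}\label{nocountable}
Let $\mathcal U$ be a nonprincipal ultrafilter on the positive integers, and let $P$ consist of those $x\in R$ for which $\rank x_n$ is bounded on some set in $\mathcal U$. This is a proper ideal. It is prime, since for $x,y\in R$ we can choose $a\in R$ with $\rank(x_na_ny_n)=\min(\rank x_n,\rank y_n)$ for all $n$.

Let $x^{(1)},x^{(2)},\ldots$ lie outside $P$. The sets
\[
U_k=\{n\ge k:\ \rank x^{(j)}_n\ge k^2\text{ for all }j\le k\}
\]
decrease and belong to $\mathcal U$. Let $r(n)$ be the largest $k$ with $n\in U_k$, or $0$ if there is none. Then $d_r\notin P$. Each element of $Rd_rR+P$ has rank at most $m(r(n)+1)$ on a set in $\mathcal U$, for some constant $m$. On the other hand, $\rank x_n^{(j)}\ge r(n)^2$ whenever $r(n)\ge j$. So no $x^{(j)}$ lies in $Rd_rR+P$.

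Thus the nonzero ideals of $R/P$ have no countable coinitial subfamily. In particular, they are not well ordered. The same count of ranks of projections applies to the von Neumann algebra of bounded sequences in $\prod_nM_n(\mathbb C)$, with $P$ replaced by the norm closure of its bounded part.
\end{rem}

\section{Primitive quotients in general: \\ completeness is sufficient}

Throughout this section $A$ is either
\begin{enumerate}[(I)]
\item an $AW^*$-algebra, in which case $L$ is its lattice of projections; or
\item a regular right self-injective ring, in which case $L$ is its lattice of principal right ideals.
\end{enumerate}
In both cases $L$ is complete. The central idempotents of $A$ form a complete Boolean algebra $B$, which acts on $L$ by multiplication. In case (II) we identify $z\in B$ with $zA\in L$. A \emph{partition of unity} is an orthogonal family in $B$ with supremum $1$.

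For $e,f\in L$, the relation $e\sim f$ means Murray--von Neumann equivalence in case (I), and isomorphism of right modules in case (II). We then call $e$ a \emph{copy} of $f$. We write $e\lesssim f$ if $e$ has a copy below $f$. A family $(e_i)$ in $L$ is \emph{independent} if it is orthogonal in case (I), and if its sum is direct in case (II). Its supremum is then denoted $\bigoplus_i e_i$. In case (II) this is the injective hull in $A$ of the algebraic direct sum; for a finite family it is the algebraic direct sum itself.

We use the following standard facts. For case (I) see \cite{K1} or \cite[\S\S10, 14, 20]{Ber}, and for case (II) see \cite[Chapter 9]{G2}. A common treatment of the two cases is given in \cite{GW}.

\begin{enumerate}[(F1)]
\item If $e\le f$, then $f=e\oplus g$ for some $g$. Independence is a property of finite character, and it is preserved when the members of a family are made smaller. The members of an independent family may be grouped into blocks, or decomposed further, without losing independence or changing the sum.
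\item If $(e_i)$ and $(f_i)$ are independent and $e_i\sim f_i$ for all $i$, then $\bigoplus e_i\sim\bigoplus f_i$. An equivalence $e\sim f$ carries decompositions of $e$ to decompositions of $f$ with equivalent summands.
\item For $z\in B$ we have $z\bigoplus e_i=\bigoplus ze_i$, and $e\sim f$ implies $ze\sim zf$.
\item (Comparability.) For $e,f\in L$ there is $z\in B$ with $ze\lesssim zf$ and $(1-z)f\lesssim(1-z)e$.
\item If $(z_i)$ is a partition of unity, then $x\mapsto(z_ix)$ identifies $A$ with $\prod z_iA$, the bounded product in case (I). Moreover, $e=\bigoplus z_ie$ for all $e\in L$.
\end{enumerate}

By (F2), the relation $\lesssim$ is transitive and is preserved by independent sums. By (F3), if $e\lesssim f$ and $zf=0$ then $ze=0$. Finally, we write
\[
e\lesssim 2f
\]
if $e\lesssim g_1\oplus g_2$ for some independent $g_1,g_2$ with $g_1\lesssim f$ and $g_2\lesssim f$. This relation is preserved under multiplication by elements of $B$, and it implies that $e$ lies in the ideal generated by $f$.

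The first lemma is the usual division with remainder.

\begin{lem}\label{division}
Let $u\ne0$, and let $(v_i)_{i\in I}$ be a maximal independent family of copies of $u$ below $e$. Write $e=(\bigoplus v_i)\oplus r$. Then there is $w\in B$ with $wu\ne0$ and $wr\lesssim wu$. If $I$ is infinite, then also $we\lesssim\bigoplus wv_i$.
\end{lem}

\begin{proof}
Choose $w\in B$ with $wr\lesssim wu$ and $(1-w)u\lesssim(1-w)r$. If $wu=0$, then $u\lesssim r$, contrary to maximality. If $I$ is infinite, use (F2) and a bijection between $I$ and the set obtained by adding one point to $I$.
\end{proof}

We next find a sequence which will measure all small elements of $L$. The cardinal invariant in the proof is a variant of the infinite dimension functions of \cite[Chapter 12]{G2} and \cite{GW}.

\begin{lem}\label{seed}
Let $0\ne y\in B$. There are nonzero elements $y\ge u_0\ge u_1\ge\cdots$ of $L$ such that
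\begin{enumerate}[(i)]
\item $u_n\lesssim 2u_{n+1}$ for all $n$, and
\item whenever $0\ne e\lesssim u_0$, there are $n\ge0$ and $w\in B$ with $0\ne wu_n\lesssim e$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\ne u\in L$, let $\mu(u)$ be the least cardinal $\lambda$ such that there is no independent family of $\lambda$ pairwise equivalent nonzero elements below $u$. Then $\mu(u)\ge2$, and $0\ne v\lesssim u$ implies $\mu(v)\le\mu(u)$. Choose $0\ne u\le y$ for which $\mu=\mu(u)$ is as small as possible. Then
\begin{equation}\label{homogeneous}
\mu(v)=\mu\qquad\text{whenever }0\ne v\lesssim u .
\end{equation}

Suppose first that $\mu=2$, and put $u_n=u$ for all $n$. To check (ii) we may assume that $u=e\oplus g$. Choose $w\in B$ with $wg\lesssim we$ and $(1-w)e\lesssim(1-w)g$. Since $\mu=2$, both $wg$ and $(1-w)e$ are zero. Hence $e=wu$, and (ii) holds.

Now suppose that $\mu>2$. Every nonzero $v\le u$ is then a sum of two equivalent elements. To see this, take a maximal family of pairs $a_i\sim b_i\ne0$ below $v$, with all the $a_i$ and $b_i$ together independent. A complement of their sum in $v$ must vanish by \eqref{homogeneous}, so $v=(\bigoplus a_i)\oplus(\bigoplus b_i)$. Starting from $u_0=u$, we may therefore write
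\[
u_n=u_{n+1}\oplus u'_{n+1},\qquad u_{n+1}\sim u'_{n+1}.
\]
This gives (i).

Assume that (ii) fails for some $0\ne e\lesssim u$. Fix $n$, and choose $z\in B$ with $zu_n\lesssim ze$ and $(1-z)e\lesssim(1-z)u_n$. By assumption $zu_n=0$. Then $zu=0$ by (i), and so $ze=0$. Hence $e\lesssim u_n$, and this holds for every $n$.

It follows that each member of the independent family $(u'_n)_{n\ge1}$ dominates a copy of $e$. Extend these copies to a maximal independent family $(e_i)_{i\in I}$ of copies of $e$ below $u$. The set $I$ is infinite and $|I|<\mu$. By Lemma \ref{division} there is $w\in B$ with
\[
we\ne0,\qquad wu\lesssim\bigoplus_{i\in I}we_i .
\]
By \eqref{homogeneous} we have $\mu(we)>|I|$. So there is $d\ne0$ having $|I|$ independent copies below $we$. Extend these to a maximal independent family $(d_j)_{j\in J}$ of copies of $d$ below $we$, so that $|J|\ge|I|$. Lemma \ref{division} gives $w'\in B$, which we may take below $w$, with
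\[
w'd\ne0,\qquad w'e\lesssim\bigoplus_{j\in J}w'd_j .
\]
Partition $J$ into sets $J_i$ $(i\in I)$, each of cardinality $|J|$. By (F2) we have $w'e_i\lesssim\bigoplus_{j\in J_i}w'd_j$ for each $i$, and therefore
\[
w'u\lesssim\bigoplus_{i\in I}w'e_i\lesssim\bigoplus_{j\in J}w'd_j\le e .
\]
Here $w'u\ne0$, since $d\lesssim u$ and $w'd\ne0$. Thus (ii) holds for $e$ with $n=0$, a contradiction.
\end{proof}

The following chain plays the part of the diagonal idempotents in Proposition \ref{matrices}. It measures the elements of $L$ only up to a factor of $2$, but that is enough to determine the ideals they generate.

\begin{prop}\label{local}
Let $0\ne y\in B$. There are $0\ne z\le y$ in $B$ and a chain $\mathcal C$ in $L$ below $z$ with the following properties.
\begin{enumerate}[(i)]
\item For every $e\in L$ and every $0\ne w\le z$ in $B$, there are $0\ne w'\le w$ in $B$ and $c\in\mathcal C$ with
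\[
w'c\lesssim w'e\lesssim 2w'c .
\]
\item The members $c$ of $\mathcal C$ can be represented by idempotents $p_c\in zA$ such that $c\le d$ implies $p_c\le p_d$. Here $p_c=c$ in case (I), and $p_cA=c$ in case (II).
\end{enumerate}
\end{prop}

\begin{proof}
Take $(u_n)$ as in Lemma \ref{seed}. Extend $v_0=u_0$ to a maximal independent family $(v_\alpha)_{\alpha<\tau}$ of copies of $u_0$ below $y$, indexed by a cardinal $\tau\ge1$. Write $y=(\bigoplus v_\alpha)\oplus r$. By Lemma \ref{division} there is $z\in B$, which we may take below $y$, with $zu_0\ne0$ and $zr\lesssim zu_0$.

Replace $u_n,v_\alpha,r$ by $zu_n,zv_\alpha,zr$. The conclusions of Lemma \ref{seed} remain valid, and now
\begin{equation}\label{decomposition}
z=\Big(\bigoplus_{\alpha<\tau}v_\alpha\Big)\oplus r,\qquad v_\alpha\sim u_0,\qquad r\lesssim u_0 .
\end{equation}
In particular, $wu_0\ne0$ whenever $0\ne w\le z$. For each cardinal $\lambda$ with $1\le\lambda\le\tau$, put $f_\lambda=\bigoplus_{\alpha<\lambda}v_\alpha$. Since $f_1=u_0$, the set
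\[
\mathcal C=\{0\}\cup\{u_n:n\ge0\}\cup\{f_\lambda:1\le\lambda\le\tau\}
\]
is a chain.

(i) By comparability we may shrink $w$, keeping it nonzero, so that either $we\lesssim wu_0$ or $wu_0\lesssim we$. If $we=0$, take $c=0$.

Suppose that $0\ne we\lesssim wu_0$. By Lemma \ref{seed}(ii) there is a least $n$ such that $w'u_n\lesssim w'e$ for some $0\ne w'\le w$. Fix such a $w'$. If $n=0$, take $c=u_0$. If $n>0$, then no nonzero $w''\le w'$ satisfies $w''u_{n-1}\lesssim w''e$. Comparability therefore gives
\[
w'e\lesssim w'u_{n-1}\lesssim2w'u_n,
\]
and we take $c=u_n$.

Suppose instead that $wu_0\lesssim we$. Choose a maximal independent family of copies of $wu_0$ below $we$, and let $\lambda\ge1$ be its cardinality. By Lemma \ref{division} there is $0\ne w'\le w$ such that $w'e=g\oplus r'$, where $g$ is a sum of $\lambda$ independent copies of $w'u_0$, and $r'\lesssim w'u_0$. If $\lambda\le\tau$, then $g\sim w'f_\lambda$ and $r'\lesssim w'f_\lambda$, so we take $c=f_\lambda$. If $\lambda>\tau$, then \eqref{decomposition} gives
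\[
w'f_\tau\lesssim w'e\le w'=w'f_\tau\oplus w'r,\qquad w'r\lesssim w'f_\tau,
\]
and we take $c=f_\tau$.

(ii) Only case (II) needs an argument. We choose complements $c^\perp$ in $zA$ which reverse the order of $\mathcal C$. For each $n$ choose $t_n$ with $u_n=u_{n+1}\oplus t_n$, and put
\[
0^\perp=zA,\qquad
f_\lambda^\perp=\Big(\bigoplus_{\lambda\le\alpha<\tau}v_\alpha\Big)\oplus r,\qquad
u_0^\perp=f_1^\perp,\qquad u_{n+1}^\perp=u_n^\perp\oplus t_n .
\]
Then $zA=c\oplus c^\perp$ for each $c\in\mathcal C$, and $c\le d$ implies $d^\perp\le c^\perp$. Let $p_c\in zA$ be the idempotent with $p_cA=c$ and $(z-p_c)A=c^\perp$. If $c\le d$, the first inclusion gives $p_dp_c=p_c$, and the inclusion of complements gives $p_c(z-p_d)=0$. Thus $p_c\le p_d$.
\end{proof}

It remains to patch these chains together over the centre.

\begin{prop}\label{flag}
$A$ has a flag.
\end{prop}

\begin{proof}
Choose a maximal orthogonal family $(z_i)$ of nonzero elements of $B$, each carrying a chain $\mathcal C_i$ as in Proposition \ref{local}. By that proposition, $(z_i)$ is a partition of unity. Let $\mathcal F$ consist of the idempotents $f\in A$ for which there is a partition of unity $(w_j)$ with the following property: for each $j$ there are $i$ and $c\in\mathcal C_i$ with $w_j\le z_i$ and $w_jf=w_jp_c$.

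Let $f,g\in\mathcal F$, and pass to a common refinement $(w_j)$ of their partitions. By Proposition \ref{local}(ii), for each $j$ we have $w_jf\le w_jg$ or $w_jg\le w_jf$. Let $z$ be the supremum of those $w_j$ for which the first alternative holds. By (F5), $zf\le zg$ and $(1-z)g\le(1-z)f$. This is condition (i) of Definition \ref{flagdef}.

Now let $e\in A$ be an idempotent. We use the same letter for an idempotent and for the element of $L$ it determines. Choose a maximal orthogonal family $(w_j)$ of nonzero elements of $B$ such that, for each $j$, there are $i$ and $c_j\in\mathcal C_i$ with
\[
w_j\le z_i,\qquad w_jc_j\lesssim w_je\lesssim2w_jc_j .
\]
By Proposition \ref{local}(i), this family is a partition of unity. By (F5) there is $f\in\mathcal F$ with $w_jf=w_jp_{c_j}$ for all $j$. Then
\[
f=\bigoplus_j w_jc_j\lesssim\bigoplus_j w_je=e .
\]
For each $j$ write $w_je\lesssim g_{j1}\oplus g_{j2}$ with $g_{jk}\lesssim w_jf$. Since $g_{jk}\le w_j$, the whole family $(g_{jk})$ is independent. Put $g_k=\bigoplus_jg_{jk}$. Then $g_k\lesssim f$ and $e\lesssim g_1\oplus g_2$. Thus $f\lesssim e\lesssim2f$, and so $AfA=AeA$.
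\end{proof}

Our main result now follows from Propositions \ref{criterion} and \ref{flag}.

\begin{thm}\label{main}
Every closed prime ideal of an $AW^*$-algebra is primitive. Every prime ideal of a regular right self-injective ring is both left and right primitive. \qed
\end{thm}

\section{The necessity of full completeness}\label{necessity}

Fix an infinite cardinal $\kappa$. A $C^*$-algebra is \emph{monotone $\kappa$-complete} if every bounded increasing net of self-adjoint elements with at most $\kappa$ terms has a supremum. A ring $R$ is \emph{right $\kappa$-injective} if every homomorphism from a right ideal with at most $\kappa$ generators into $R$ extends to $R$. We show that Theorem \ref{main} fails under these weaker hypotheses.

The algebras below are related to the algebras of graphs on ordinals studied by Abrams, Bell and Rangaswamy \cite{ABR} and by Abrams and Tomforde \cite{AT}. We use the technique of \cite{ABR} for refuting primitivity: choose an element from each of a large family of ideals, and find two of these elements with product zero. The counting argument there depends on elements being finite sums of monomials. Our elements are infinite sums, and we use the pressing down lemma instead.

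Put $\theta=\kappa^{++}$, and consider the alphabet $\Lambda=\theta\times\kappa^+$. The \emph{weight} of a letter $(\alpha,i)$ is $\alpha$. Let $W$ be the set of finite words in $\Lambda$. The weight $\rho(w)$ of a word is the largest weight of its letters, and the empty word has weight $0$. Thus $\rho(uv)=\max(\rho(u),\rho(v))$.

Call $C\subseteq\Lambda$ \emph{small} if $|C|\le\kappa$. For such $C$, let $W_C$ be the set of words in $C$, and let $W_{C,\alpha}$ consist of those of weight $\alpha$. Let $T_C$ be the set of words which do not begin with a letter of $C$; this includes the empty word. Every word is uniquely of the form $ut$ with $u\in W_C$ and $t\in T_C$. We call $u$ its \emph{$C$-prefix}.

\begin{defn}\label{exampledef}
Let $K$ be a field and let $V$ be the $K$-vector space with basis $W$. For small $C$, let $R_C$ be the set of linear operators $x$ on $V$ which preserve the span of each $W_{C,\alpha}$ and satisfy
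\begin{equation}\label{prefix}
x(ut)=x(u)\,t\qquad(u\in W_C,\ t\in T_C).
\end{equation}
Here right concatenation by $t$ is extended linearly. Define $M_C$ in the same way, using bounded operators on $\ell^2(W)$ and closed spans. Put
\[
R_\kappa=\bigcup_C R_C,\qquad M_\kappa=\bigcup_C M_C .
\]
\end{defn}

In this section $A$ denotes either $R_\kappa$ or $M_\kappa$, and $A_C$ denotes $R_C$ or $M_C$ accordingly. In the second case ``span'' means ``closed span''.

\begin{lem}\label{complete}
$R_\kappa$ is a regular right $\kappa$-injective ring, and $M_\kappa$ is a unital monotone $\kappa$-complete $C^*$-algebra.
\end{lem}

\begin{proof}
Restriction to the spans of the sets $W_{C,\alpha}$ identifies $R_C$ with a product of full endomorphism rings of vector spaces. So $R_C$ is regular and right self-injective. Likewise, $M_C$ is the von Neumann algebra $\prod_\alpha B(\ell^2(W_{C,\alpha}))\otimes1$ acting on $\ell^2(W_C)\otimes\ell^2(T_C)$.

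Let $C\subseteq D$ be small sets and let $x\in A_C$. A word in $W_D$ has the form $ut_1$ with $u\in W_C$ and $t_1\in T_C\cap W_D$. The vector $x(ut_1)=x(u)t_1$ lies in the span of the words in $W_D$ of weight $\rho(ut_1)$. If $t\in T_D$, then $t_1t\in T_C$, so that
\[
x(ut_1t)=x(u)t_1t=x(ut_1)t .
\]
Hence $A_C\subseteq A_D$. It follows that any $\kappa$ elements of $A$ lie in a single $A_C$.

Thus $R_\kappa$ is a regular ring and $M_\kappa$ is a unital $C^*$-algebra. A bounded increasing net in $M_\kappa$ with at most $\kappa$ terms lies in some $M_C$, and its strong limit is its supremum. Finally, let $\varphi\colon\sum x_iR_\kappa\to R_\kappa$ be a homomorphism, where there are at most $\kappa$ generators $x_i$. Choose $C$ such that $R_C$ contains all $x_i$ and all $\varphi(x_i)$. Since $R_C$ is right self-injective, there is $a\in R_C$ with $\varphi(x_i)=ax_i$ for all $i$. Left multiplication by $a$ extends $\varphi$.
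\end{proof}

By \eqref{prefix}, each element of $A$ preserves the span of all the words of any given weight. Hence, for $\alpha<\theta$,
\[
I_\alpha=\{x\in A:\ x(w)=0\text{ whenever }\rho(w)<\alpha\}
\]
is an ideal of $A$. For $x\ne0$, let $\nu(x)$ be the least weight of a word not killed by $x$. If $x\in A_C$, then \eqref{prefix} shows that this least weight is attained by a word in $W_C$.

\begin{lem}\label{ideals}
If $e,f\in A$ are nonzero idempotents with $\nu(e)\ge\nu(f)$, then $e$ is equivalent to an idempotent below $f$. The nonzero ideals of $A$ are precisely the $I_\alpha$ $(\alpha<\theta)$, and these form a strictly decreasing chain. In particular, $A$ is prime.
\end{lem}

\begin{proof}
Choose a small $C$ with $e,f\in A_C$, and $u\in W_C$ with $\rho(u)=\nu(f)$ and $f(u)\ne0$. Let $D$ be obtained from $C$ by adding $\kappa$ new letters of weight $0$. We compare the ranks of $e$ and $f$ on the span of each nonempty $W_{D,\beta}$. This span has dimension at most $\kappa$.

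If $\beta<\nu(f)$, then $e$ has rank $0$ there. If $\beta\ge\nu(f)$, choose $b\in W_{D,\beta}$. For each $d\in D\setminus C$ we have $udb\in W_{D,\beta}$ and $f(udb)=f(u)db$. These $\kappa$ vectors are nonzero and have disjoint supports, so $f$ has rank $\kappa$. Thus the rank of $e$ is at most the rank of $f$ in every factor of $A_D$. This proves the first assertion.

Let $0\ne x\in A$. There are idempotents $e'$ and $e''$ with
\[
x=xe',\qquad e''\in Ax,\qquad \nu(e')=\nu(e'')=\nu(x).
\]
In $R_\kappa$, write $x=xyx$ and take $e'=e''=yx$. In $M_\kappa$, take $e'$ to be the support of $x^*x$, and $e''$ to be its spectral projection for $[\varepsilon,\infty)$ with $\varepsilon>0$ sufficiently small.

Now let $J$ be a nonzero ideal, and let $\alpha$ be the least value of $\nu$ on $J\setminus\{0\}$. Then $J\subseteq I_\alpha$, and $J$ contains an idempotent $f$ with $\nu(f)=\alpha$. By the first assertion, $J$ contains every idempotent of $I_\alpha$. Since each nonzero $x\in I_\alpha$ is $xe'$ for such an idempotent $e'$, we get $J=I_\alpha$.

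Finally, let $a$ be a letter of weight $\alpha$, and let $q_\alpha$ be the coordinate projection onto the span of the words beginning with $a$. Then $q_\alpha\in A_{\{a\}}$ and $\nu(q_\alpha)=\alpha$. So the $I_\alpha$ are nonzero and distinct, and $0\ne q_\beta\in I_\alpha I_\beta\cap I_\beta I_\alpha$ whenever $\alpha\le\beta$.
\end{proof}

The next statement is the obstruction to primitivity.

\begin{prop}\label{zeroproduct}
Choose any elements $x_\delta\in I_\delta$ $(\delta<\theta)$. Then there are $\delta<\delta'$ with $x_\delta x_{\delta'}=x_{\delta'}x_\delta=0$.
\end{prop}

\begin{proof}
Choose small sets $C_\delta$ with $x_\delta\in A_{C_\delta}$. If $\delta$ has cofinality $\kappa^+$, then there is $\gamma(\delta)<\delta$ such that every letter of $C_\delta$ of weight less than $\delta$ has weight at most $\gamma(\delta)$. The ordinals of cofinality $\kappa^+$ form a stationary subset of the regular cardinal $\theta$. By Fodor's pressing down lemma \cite[Theorem 8.7]{J}, the regressive function $\gamma(\cdot)$ has a constant value $\gamma$ on an unbounded set $S$ of such ordinals.

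Take $\delta\in S$, and then take $\delta'\in S$ larger than $\delta$ and larger than all weights of letters in $C_\delta$. A letter of $C_\delta\cap C_{\delta'}$ has weight less than $\delta'$, and hence weight at most $\gamma$. Note that $\gamma<\delta<\delta'$.

Let $(\xi,\eta)$ be either $(\delta,\delta')$ or $(\delta',\delta)$. Since $x_\eta\in I_\eta\cap A_{C_\eta}$, its range is contained in the span of the words $vt$ with $v\in W_{C_\eta}$ and $\rho(v)\ge\eta$. Such a $v$ contains a letter of weight greater than $\gamma$, and this letter does not belong to $C_\xi$. So the $C_\xi$-prefix $u$ of $vt$ is an initial segment of $v$. Its letters therefore lie in $C_\xi\cap C_\eta$, whence $\rho(u)\le\gamma<\xi$. Thus $x_\xi(u)=0$, and $x_\xi(vt)=0$ by \eqref{prefix}. Hence $x_\xi x_\eta=0$.
\end{proof}

\begin{thm}\label{examples}
Let $\kappa$ be an infinite cardinal and $K$ a field.
\begin{enumerate}[(a)]
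\item $M_\kappa$ is a prime, monotone $\kappa$-complete $C^*$-algebra in which any two projections are comparable. It is not primitive.
\item $R_\kappa$ is a prime, regular, right $\kappa$-injective $K$-algebra in which, of any two principal right ideals, one embeds in the other. It is neither left nor right primitive.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{complete} and \ref{ideals}, only the failure of primitivity remains to be proved. Suppose that $N$ is a faithful simple left $A$-module, and fix $0\ne n\in N$. For each $\delta$ we have $I_\delta n=I_\delta N=N$, so there is $x_\delta\in I_\delta$ with $x_\delta n=n$. With $\delta,\delta'$ as in Proposition \ref{zeroproduct}, we obtain $n=x_\delta x_{\delta'}n=0$, a contradiction. Right modules are excluded in the same way. This also proves (a), because an irreducible representation of a $C^*$-algebra is algebraically irreducible, by Kadison's transitivity theorem \cite[\S2.8]{D2}.
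\end{proof}

\section{Consequences}\label{consequences}

The conclusion of Theorem \ref{main} passes to quotients, although its hypotheses do not. For instance, the following corollary applies to Calkin algebras and to norm ultraproducts of von Neumann algebras. It shows that the phenomena of \cite{W} and \cite{Bai} cannot occur in such algebras.

\begin{cor}
Let $A$ be the quotient of an $AW^*$-algebra by a closed ideal. For a closed ideal $P$ of $A$ the following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is primitive;
\item $P$ is the kernel of a nonzero factor representation;
\item $P$ is prime.
\end{enumerate}
In particular, every irreducible closed subset of the primitive ideal space of $A$ is the closure of a point.
\end{cor}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold in every $C^*$-algebra \cite[5.7.6]{D2}. For (iii)$\Rightarrow$(i), apply Theorem \ref{main} to the preimage of $P$. The last statement follows because the irreducible closed sets are the hulls of the closed prime ideals.
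\end{proof}

On the algebraic side, regularity can be removed from the hypotheses.

\begin{cor}
Let $R$ be a right self-injective ring. A prime ideal of $R$ is left primitive if and only if it is right primitive, and this happens if and only if it contains the Jacobson radical $J(R)$.
\end{cor}

\begin{proof}
Left and right primitive ideals contain $J(R)$. By Utumi's theorem \cite{U}, the ring $R/J(R)$ is regular and right self-injective, so Theorem \ref{main} gives the converse.
\end{proof}

We close by combining the two halves of the paper. Primitivity turns out to be an obstruction to representing a partially complete algebra as a quotient of a complete one.

\begin{cor}
For every infinite cardinal $\kappa$, the monotone $\kappa$-complete $C^*$-algebra $M_\kappa$ is not a quotient of any $AW^*$-algebra. The regular right $\kappa$-injective ring $R_\kappa$ is not a factor ring of any right or left self-injective ring. For distinct $\kappa$ the algebras $M_\kappa$ are pairwise nonisomorphic, and so are the rings $R_\kappa$.
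\end{cor}

\begin{proof}
The first statement follows from Theorems \ref{main} and \ref{examples}. The ring $R_\kappa$ is prime and has zero Jacobson radical. So if it were a factor of a right or left self-injective ring, the preceding corollary or its left-hand version would make it primitive, contrary to Theorem \ref{examples}. Finally, by Lemma \ref{ideals}, each of the two algebras has exactly $\kappa^{++}$ nonzero ideals.
\end{proof}

\end{document}
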